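\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\ms}[1]{\{\!\{#1\}\!\}}

\title{The Weisfeiler-Leman dimension of distance-hereditary graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is distance-hereditary if passing to a connected induced subgraph never changes the distance between two vertices. Gavrilyuk, Nedela, and Ponomarenko showed that the class of these graphs has Weisfeiler-Leman dimension~$2$. We give a short proof of this theorem from the definition of the algorithm. The only result we quote is that a connected distance-hereditary graph with at least two vertices has a pendant vertex or a pair of twins.
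\end{abstract}

\section{Introduction}

The Weisfeiler-Leman algorithm (WL) colors the ordered pairs of vertices of a graph and refines the coloring until it is stable. Two graphs with different multisets of colors are not isomorphic, but the converse fails in general. The algorithm is the case $d=2$ of the $d$-dimensional WL, whose case $d=1$ is the naive refinement of vertex colors.

The WL-dimension of a class of graphs is the least $d$ for which the $d$-dimensional WL distinguishes each graph of the class from every graph, in the class or not, that is nonisomorphic to it; see~\cite{Grohe2017}. No finite $d$ works for the class of all graphs~\cite{CFI1992}. On the other hand, the dimension is finite for interval graphs~\cite{EPT2000}, planar graphs~\cite{KPS2017}, and graphs of twin-width~$1$~\cite{HLPR2026}.

For graphs of rank width at most $r\ge1$, Grohe and Neuen~\cite{GN2019} obtained the upper bound $3r+4$, which a recent preprint~\cite{K2026} lowers to $3r+1$. The graphs of rank width at most~$1$ are the distance-hereditary ones~\cite{Oum2005}, and for them these bounds are $7$ and~$4$. The exact value was found by Gavrilyuk, Nedela, and Ponomarenko~\cite{GNP2020}. The purpose of this note is to give a simpler proof of their result.

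\begin{maintheorem}\label{theo:main}
The class of finite distance-hereditary graphs has WL-dimension~$2$.
\end{maintheorem}

The proof in~\cite{GNP2020}, the only one known to us, removes twins and pendant vertices, whose existence is guaranteed by a theorem of Bandelt and Mulder~\cite{BM1986}. Most of the work there goes into showing that the coherent configuration of the smaller graph is a restriction or a quotient of the original one, and that separability lifts back. The conclusion then follows from a criterion in~\cite{FKV2019}.

We also induct on twins and pendant vertices, but we keep the graph and its coloring fixed. Instead of removing vertices, we merge the classes of an equivalence relation. This yields a chain of equivalence relations, each a union of color classes, such that the adjacency of two vertices depends only on their colors and on the step at which they are merged. Given such a chain, an isomorphism onto any graph with the same colors is found greedily. Thus no coloring of a smaller graph has to be computed, separability is not needed, and the structure of the second graph is never analyzed.

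Several ingredients have earlier counterparts. Our chain is a tree-model in the sense of Ganian et al.~\cite{GHNOO2019}, with the additional requirement that its levels are unions of color classes. The greedy argument is the usual one for rooted trees. It is close in spirit to the theorem of Evdokimov, Ponomarenko, and Tinhofer~\cite{EPT2000} that coherent configurations built from single points by direct sums and wreath products are separable. The classes that we merge are sets of cut-rank at most~$1$, as in~\cite{Oum2005}. A tree recording the removal of twins and pendant vertices also underlies the isomorphism test in~\cite{NUU}.

Section~\ref{sect:pre} contains the definitions and some standard properties of the WL coloring. The greedy argument is given in Section~\ref{sect:towers} and the merging step in Section~\ref{sect:merge}. They are combined in Section~\ref{sect:proof}.

\section{Colorings, Parabolics, Graphs}\label{sect:pre}

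Lemmas~\ref{lm:color} and~\ref{lm:inv} below are basic facts about coherent configurations, see~\cite{CP2019}. We include their proofs.

\subsection{Notation}
Let $\Omega$ be a nonempty finite set and $1_\Omega$ the diagonal of $\Omega^2$. For $r,s\subseteq\Omega^2$ and $\alpha\in\Omega$, we write $\overline r=\Omega^2\setminus r$ and
\begin{align*}
\alpha r&=\{\beta:\ (\alpha,\beta)\in r\}, &
r\cdot s&=\{(\alpha,\beta):\ (\alpha,\gamma)\in r,\ (\gamma,\beta)\in s\text{ for some }\gamma\},\\
r^*&=\{(\beta,\alpha):\ (\alpha,\beta)\in r\}, &
\langle r,s\rangle&=\{(\alpha,\beta):\ \alpha r=\beta s\}.
\end{align*}
A \df{graph} is a pair $X=(\Omega,E)$ with $E\subseteq\Omega^2$ symmetric and irreflexive. The subgraph induced by $\Delta\subseteq\Omega$ is denoted by $X[\Delta]$. Double braces denote multisets.

\subsection{The Weisfeiler-Leman coloring}
Let $c_0(\alpha,\beta)$ be $0$, $1$, or $2$ according as the vertices $\alpha$ and $\beta$ of $X$ are equal, adjacent, or neither, and put
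\[
c_{k+1}(\alpha,\beta)=\Bigl(c_k(\alpha,\beta),\ \ms{(c_k(\alpha,\gamma),c_k(\gamma,\beta)):\ \gamma\in\Omega}\Bigr).
\]
Two graphs are \df{WL-equivalent} if, for every $k$, they have the same multiset of values of~$c_k$. A graph has WL-dimension at most $2$ if every graph WL-equivalent to it is isomorphic to it.

Until the end of Section~\ref{sect:merge}, we fix WL-equivalent graphs $X=(\Omega,E)$ and $X'=(\Omega',E')$. Each $c_{k+1}$ refines $c_k$, so for some $k$ they define the same partition of the disjoint union of $\Omega^2$ and $(\Omega')^2$. We put $c=c_k$ for this $k$ and call $c(\alpha,\beta)$ the \df{color} of the pair $(\alpha,\beta)$. The same colors occur in $X$ and in $X'$. The color of a vertex $\alpha$ is $c(\alpha)=c(\alpha,\alpha)$, and for a vertex set $\Delta$ we put $c(\Delta)=\ms{c(\alpha):\alpha\in\Delta}$.

\begin{lemma}\label{lm:color}
The color $c(\alpha,\beta)$ determines each of the following, by a rule that is the same for $X$ and $X'$:
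\begin{itemize}
\item[$(1)$] whether $\alpha$ and $\beta$ are equal, and whether they are adjacent;
\item[$(2)$] the multiset $M(\alpha,\beta)$ of the pairs $(c(\alpha,\gamma),c(\gamma,\beta))$, where $\gamma$ runs over the vertices of the graph;
\item[$(3)$] the colors $c(\beta,\alpha)$, $c(\alpha)$, and $c(\beta)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) holds because $c$ refines $c_0$, and Part (2) by the choice of $k$. By induction on~$j$, the value $c_j(\alpha,\beta)$ determines $c_j(\beta,\alpha)$. Finally, $c(\alpha)$ is the only color of a diagonal pair that occurs as a first entry in $M(\alpha,\beta)$, and $c(\beta)$ is the only one that occurs as a second entry.
\end{proof}

\subsection{Invariant relations and parabolics}
A relation $r\subseteq\Omega^2$ is \df{invariant} if it is a union of color classes of $\Omega^2$. In this case, $r'$ denotes the set of pairs in $(\Omega')^2$ whose colors occur in $r$. The map $r\mapsto r'$ respects inclusion and the Boolean operations. By Lemma~\ref{lm:color}(1), the relations $1_\Omega$ and $E$ are invariant and are mapped to $1_{\Omega'}$ and $E'$.

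\begin{lemma}\label{lm:inv}
Let $r$ and $s$ be invariant relations. Then
\begin{itemize}
\item[$(1)$] $r^*$, $r\cdot s$, and $\langle r,s\rangle$ are invariant, and $(r^*)'=(r')^*$, $(r\cdot s)'=r'\cdot s'$;
\item[$(2)$] $c(\alpha r)=c(\alpha' r')$ for any $\alpha\in\Omega$ and $\alpha'\in\Omega'$ of the same color.
\end{itemize}
\end{lemma}
\begin{proof}
Whether $(\alpha,\beta)$ lies in $r^*$ or in $r\cdot s$ can be read from $c(\beta,\alpha)$ or $M(\alpha,\beta)$, respectively, and the same tests define $(r')^*$ and $r'\cdot s'$ in $X'$. By Lemma~\ref{lm:color}, the outcome depends only on $c(\alpha,\beta)$. Since $\langle r,s\rangle$ is the complement of $(r\cdot\overline{s}^{\,*})\cup(\overline r\cdot s^*)$, Part (1) follows.

Part (2) holds because $M(\alpha,\alpha)=M(\alpha',\alpha')$, and the color $c(\alpha,\gamma)$ determines both $c(\gamma)$ and whether $\gamma\in\alpha r$.
\end{proof}

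An invariant equivalence relation $e$ on $\Omega$ is called a \df{parabolic}. By Lemma~\ref{lm:inv}(1), the conditions $1_\Omega\subseteq e$, $e^*=e$, and $e\cdot e\subseteq e$ pass to $e'$. Hence $e'$ is an equivalence relation on~$\Omega'$.

\subsection{Distance-hereditary graphs}
A graph is \df{distance-hereditary} if the distances in each of its connected induced subgraphs agree with the distances in the whole graph. This property clearly passes to induced subgraphs. A vertex is \df{pendant} if it has exactly one neighbor. Two distinct vertices are \df{false twins} if they have the same neighborhood, \df{true twins} if they have the same closed neighborhood, and \df{twins} in either case. We use the following consequence of \cite[Theorem~1]{BM1986}.

\begin{theorem}[Bandelt and Mulder]\label{theo:BM}
Every finite connected distance-hereditary graph with at least two vertices has a pendant vertex or a pair of twins.
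\end{theorem}

The same conclusion holds without connectivity: apply the theorem to a component containing an edge, and note that in an edgeless graph any two vertices are twins.

\section{Towers of parabolics}\label{sect:towers}

Call a relation $r\subseteq\Omega^2$ \df{uniform} if, for $(\alpha,\beta)\in r$, the adjacency of $\alpha$ and $\beta$ depends only on $c(\alpha)$ and $c(\beta)$. A \df{tower} of $X$ is a chain of parabolics
\[
1_\Omega=e_0\subset e_1\subset\dots\subset e_m=\Omega^2
\]
in which every difference $e_i\setminus e_{i-1}$ is uniform.

\begin{proposition}\label{prop:tower}
If $X$ has a tower, then $X$ and $X'$ are isomorphic.
\end{proposition}
\begin{proof}
We show by induction on $i$ that, whenever $\alpha\in\Omega$ and $\alpha'\in\Omega'$ have the same color, there is an isomorphism from $X[\alpha e_i]$ onto $X'[\alpha'e_i']$ that preserves the vertex colors. For $i=m$, this gives the proposition. The case $i=0$ is trivial.

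Let $i>0$, $\Delta=\alpha e_i$, and $\Delta'=\alpha'e_i'$. By Lemma~\ref{lm:inv}(2), we have $c(\Delta)=c(\Delta')$. Choose $\beta\in\Delta$ and $\beta'\in\Delta'$ of the same color. By induction, there is a color-preserving isomorphism from $X[\beta e_{i-1}]$ onto $X'[\beta'e_{i-1}']$. Set these two classes aside. What is left of $\Delta$ and $\Delta'$ are unions of classes of $e_{i-1}$ and $e_{i-1}'$ with equal multisets of colors, so we can repeat the choice until both sets are exhausted. Together, the isomorphisms found form a color-preserving bijection $f\colon\Delta\to\Delta'$ that maps each class of $e_{i-1}$ in $\Delta$ isomorphically onto a class of $e_{i-1}'$.

It remains to consider $\beta,\gamma\in\Delta$ lying in different classes of $e_{i-1}$. Put $r=e_i\setminus e_{i-1}$. Then $(\beta,\gamma)\in r$ and $(f(\beta),f(\gamma))\in r'$. By the definition of $r'$, the latter pair has the color of some $(\beta_1,\gamma_1)\in r$. Since $f$ preserves vertex colors, Lemma~\ref{lm:color}(3) gives $c(\beta_1)=c(\beta)$ and $c(\gamma_1)=c(\gamma)$. Therefore
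\[
(f(\beta),f(\gamma))\in E'\quad\Leftrightarrow\quad(\beta_1,\gamma_1)\in E\quad\Leftrightarrow\quad(\beta,\gamma)\in E,
\]
first by Lemma~\ref{lm:color}(1) and then by the uniformity of $r$. Thus $f$ is an isomorphism.
\end{proof}

\section{Three operations}\label{sect:merge}

In this section we enlarge a parabolic by merging its classes in one of three ways, which correspond to false twins, true twins, and pendant vertices.

\subsection{Split parabolics}
Let $e$ be a parabolic. A vertex $\alpha$ is \df{$e$-active} if it has a neighbor outside $\alpha e$. This means that $(\alpha,\alpha)$ belongs to the invariant relation $(E\setminus e)\cdot E$, so being $e$-active depends only on $c(\alpha)$.

We say that $e$ is \df{split} if any two $e$-active vertices in the same class of $e$ have the same neighbors outside that class. The \df{quotient graph} $X/e$ has the classes of $e$ as vertices, and two distinct classes are adjacent if some edge of $X$ joins them.

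\begin{lemma}\label{lm:quot}
Let $e$ be a split parabolic. Two vertices $\alpha$ and $\beta$ in different classes of $e$ are adjacent if and only if both are $e$-active and the classes $\alpha e$ and $\beta e$ are adjacent in $X/e$. In particular, $X/e$ is isomorphic to an induced subgraph of $X$.
\end{lemma}
\begin{proof}
The ``only if'' part is clear. Conversely, let $\alpha$ and $\beta$ be $e$-active, and let an edge join $\alpha_1\in\alpha e$ to $\beta_1\in\beta e$. Then $\alpha_1$ and $\beta_1$ are $e$-active too. As $e$ is split, $\alpha$ is adjacent to $\beta_1$, and hence to $\beta$. For the last statement, take one vertex from each class, choosing an $e$-active one whenever possible.
\end{proof}

\subsection{Merging classes}

\begin{proposition}\label{prop:merge}
Let $X$ be distance-hereditary and $e\ne\Omega^2$ a split parabolic. Then there is a split parabolic $t\supsetneq e$ such that $t\setminus e$ is uniform.
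\end{proposition}
\begin{proof}
The graph $Y=X/e$ has at least two vertices, and it is distance-hereditary by Lemma~\ref{lm:quot}. The relation $s=(e\cdot E\cdot e)\setminus e$ consists of the pairs of vertices whose classes are adjacent in $Y$. Put
\[
t_1=\langle s,s\rangle,\qquad t_2=\langle s\cup e,\,s\cup e\rangle,\qquad t_3=e\cup\langle s,e\rangle\cup\langle e,s\rangle.
\]
These relations contain $e$ and are invariant by Lemma~\ref{lm:inv}(1). A pair $(\alpha,\beta)\notin e$ belongs
\begin{itemize}
\item to $t_1$ if and only if $\alpha e$ and $\beta e$ are false twins in $Y$;
\item to $t_2$ if and only if $\alpha e$ and $\beta e$ are true twins in $Y$;
\item to $t_3$ if and only if $\alpha e$ and $\beta e$ are adjacent in $Y$ and at least one of them is pendant.
\end{itemize}
By Theorem~\ref{theo:BM} and the sentence after it, one of $t_1,t_2,t_3$ differs from $e$. Let $t$ be the first that does. We check the three required properties.

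\emph{The relation $t$ is a parabolic.} This is clear for $t_1$ and $t_2$. If $t$ is chosen as $t_3$, then $Y$ has no false twins, so no two pendant vertices of $Y$ have a common neighbor. Hence the edges of $Y$ with a pendant end are pairwise disjoint, and $t$ is the equivalence relation obtained from $e$ by merging the two ends of each such edge.

\emph{The parabolic $t$ is split.} Let $\alpha$ and $\beta$ be $t$-active vertices in a class $\Delta$ of $t$. Then $\alpha e$ and $\beta e$ have the same $Y$-neighbors outside $\Delta$. Indeed, for $t_1$ and $t_2$ they are equal or twins. For $t_3$ they are equal, because a pendant vertex of $Y$ contained in $\Delta$ has no neighbor outside $\Delta$. Since $\alpha$ and $\beta$ are also $e$-active, Lemma~\ref{lm:quot} shows that they have the same neighbors in $\Omega\setminus\Delta$.

\emph{The relation $t\setminus e$ is uniform.} Let $(\alpha,\beta)\in t\setminus e$. For $t_1$, the classes $\alpha e$ and $\beta e$ are nonadjacent in $Y$, so $\alpha$ and $\beta$ are nonadjacent. For $t_2$ and $t_3$, the classes are adjacent. By Lemma~\ref{lm:quot}, the vertices $\alpha$ and $\beta$ are then adjacent exactly when both are $e$-active, and this depends only on $c(\alpha)$ and $c(\beta)$.
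\end{proof}

The parabolic $1_\Omega$ is split. Starting from it and applying Proposition~\ref{prop:merge} until $\Omega^2$ is reached, we obtain the following statement.

\begin{corollary}\label{coro:tower}
If $X$ is distance-hereditary, then $X$ has a tower.
\end{corollary}

\section{Proof of Theorem~\ref{theo:main}}\label{sect:proof}

We begin with the lower bound, for which, as in~\cite{GNP2020}, a complete bipartite graph suffices. The graph $K_{3,3}$ is distance-hereditary, since each of its connected induced subgraphs with at least two vertices is complete bipartite. Both $K_{3,3}$ and the triangular prism are $3$-regular graphs on six vertices, so the naive refinement does not distinguish them. They are not isomorphic, because only the prism contains a triangle. Thus the WL-dimension of the class is greater than~$1$.

Now let $X$ be a distance-hereditary graph and $X'$ an arbitrary graph WL-equivalent to it. By Corollary~\ref{coro:tower}, the graph $X$ has a tower, and so $X'$ is isomorphic to $X$ by Proposition~\ref{prop:tower}. Thus the WL-dimension of the class is at most~$2$. \qed

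\begin{remark}
The proof also covers vertex-colored distance-hereditary graphs. It suffices to record the given color of $\alpha$ in $c_0(\alpha,\alpha)$. Sections~\ref{sect:pre}--\ref{sect:merge} then need no other change, and the isomorphism built in Proposition~\ref{prop:tower} preserves the given colors.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM1986}
H.-J.~Bandelt and H.~M.~Mulder, \emph{Distance-hereditary graphs}, J. Combin. Theory Ser. B, {\bf 41}, no.~2, 182--208 (1986).

\bibitem{CFI1992}
J.-Y.~Cai, M.~F\"urer, and N.~Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica, {\bf 12}, no.~4, 389--410 (1992).

\bibitem{CP2019}
G.~Chen and I.~Ponomarenko, \emph{Coherent Configurations}, Central China Normal University Press, Wuhan (2019).

\bibitem{EPT2000}
S.~Evdokimov, I.~Ponomarenko, and G.~Tinhofer, \emph{Forestal algebras and algebraic forests (on a new class of weakly compact graphs)}, Discrete Math., {\bf 225}, no.~1--3, 149--172 (2000).

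\bibitem{FKV2019}
F.~Fuhlbr\"uck, J.~K\"obler, and O.~Verbitsky, \emph{Identifiability of graphs with small color classes by the Weisfeiler-Leman algorithm}, in: Proc. STACS 2020, pp.~43:1--43:18; arXiv:1907.02892.

\bibitem{GHNOO2019}
R.~Ganian, P.~Hlin\v{e}n\'y, J.~Ne\v{s}et\v{r}il, J.~Obdr\v{z}\'alek, and P.~Ossona de Mendez, \emph{Shrub-depth: capturing height of dense graphs}, Log. Methods Comput. Sci., {\bf 15}, no.~1 (2019); arXiv:1707.00359.

\bibitem{GNP2020}
A.~L.~Gavrilyuk, R.~Nedela, and I.~Ponomarenko, \emph{The Weisfeiler-Leman dimension of distance-hereditary graphs}, arXiv:2005.11766 (2020).

\bibitem{Grohe2017}
M.~Grohe, \emph{Descriptive Complexity, Canonisation, and Definable Graph Structure Theory}, Cambridge University Press, Cambridge (2017).

\bibitem{GN2019}
M.~Grohe and D.~Neuen, \emph{Canonisation and definability for graphs of bounded rank width}, in: Proc. LICS 2019, pp.~1--13.

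\bibitem{HLPR2026}
I.~Heinrich, M.~Lichter, K.~Pakhomenko, and S.~Ra{\ss}mann, \emph{Weisfeiler-Leman on graphs of small twin-width}, in: Proc. WG 2026, LIPIcs, vol.~376, Article~26; arXiv:2601.05892.

\bibitem{K2026}
A.~Kalampakas, \emph{Decomposition profiles and Weisfeiler-Leman dimension for graphs of bounded rank width}, arXiv:2610.10800 (2026).

\bibitem{KPS2017}
S.~Kiefer, I.~Ponomarenko, and P.~Schweitzer, \emph{The Weisfeiler-Leman dimension of planar graphs is at most~$3$}, J. ACM, {\bf 66}, no.~6, Article~44 (2019).

\bibitem{NUU}
S.~Nakano, R.~Uehara, and T.~Uno, \emph{A new approach to graph recognition and applications to distance-hereditary graphs}, in: Proc. TAMC 2007, Lecture Notes in Computer Science, vol.~4484, Springer (2007).

\bibitem{Oum2005}
S.~Oum, \emph{Rank-width and vertex-minors}, J. Combin. Theory Ser. B, {\bf 95}, no.~1, 79--100 (2005).

\end{thebibliography}
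\end{document}
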